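# Emptying the condensate of a trapped two-dimensional Bose gas without free vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensate number $N_c$ of a trapped two-dimensional Bose gas is studied analytically. For the interacting classical field in a weak trap, we prove that the probability density of $N_c/\langle N_c\rangle$ is at least $e^{-C(1+D)}$ all the way down to $N_c=0$, where $D$ is the peak phase space density and $C$ is a pure number. The bound holds at every temperature, does not weaken as the cloud grows, and comes from smooth phase twists. We also prove that the condensation crossover seen above the superfluid transition disappears in large clouds, and we obtain size-independent bounds for the full quantum gas.

## I. Introduction

The Berezinskii-Kosterlitz-Thouless (BKT) transition of a trapped Bose gas was first observed by matter-wave interference [1]. Later measurements found coherence setting in before superfluidity [2]. The full distribution of the order parameter has now been measured across the transition [3].

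Bisset and Blakie [4] studied this region with classical field (c-field) simulations. Besides finding a peak in the central density curvature near $T_{BKT}$, they found that a condensate appears at a temperature $T_c>T_{BKT}$. The two temperatures drew closer in larger systems, and they left open whether this reflects finite size or a crossover to three dimensions. Between the two temperatures their histograms of $N_c$ reached down to zero, which they traced to free vortices entering the cloud. Below $T_{BKT}$ they found the weight near zero to be negligible.

Analytical work on this distribution has mostly assumed a Gaussian phase. Spin-wave theory gives its low-temperature form in uniform [5] and trapped [6] systems. Vortex corrections [7] and the condensation crossover [8] have been examined by simulation and scaling arguments. Aru, Jego and Junnila [9] proved that the integrated exponential of a log-correlated Gaussian phase has an everywhere positive density, without a quantitative bound. Recent theorems give the correlations of the uniform Villain model at low temperature [10] and the scaling limit of the critical XY model [11]. To our knowledge, no bound on the weight near $N_c=0$ is known for an interacting trapped gas that is uniform in its size.

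Here we address two issues. First, we show that in a strictly two-dimensional (2D) gas the window between $T_{BKT}$ and $T_c$ closes as the trap is weakened, and that $N_c$ becomes exponentially distributed throughout the normal phase. Second, and this is our main result, we show that the distribution of $N_c$ has a floor that extends to zero at every temperature and survives the thermodynamic limit. Free vortices are therefore not needed to empty the condensate. We do not revisit the density curvature.

## II. Formalism

The atoms are described by

$$
\hat H=\sum_j\Big[\frac{p_j^2}{2m}+V_{\rm ext}(\mathbf x_j)\Big]+\sum_{i<j}U(\mathbf x_i-\mathbf x_j),\tag{1}
$$

with real potentials. When the axial motion is frozen, a short-ranged repulsion acts as a 2D contact interaction of strength $g=\hbar^2\tilde g/m>0$, and the highly occupied modes form a classical field.

We place this field on a square lattice of spacing $b$, as in Ref. [12], and use the grand canonical ensemble. (Reference [4] instead cuts off in the oscillator basis and samples by time evolution.) The sites $x$ fill a finite box $\Lambda\subset\mathbb Z^2$, outside which $\psi_x=0$, and $|\psi_x|^2$ is the number of atoms in a cell. Configurations have weight $e^{-S}\prod_xd^2\psi_x$, where

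$$
S=J\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\beta\sum_x\Big[(V_x-\mu)|\psi_x|^2+\frac{g}{2b^2}|\psi_x|^4\Big].\tag{2}
$$

Here $\beta=1/k_BT$, $V_x=\frac12m\omega^2b^2|x|^2$, $J=\lambda^2/4\pi b^2$ and $\lambda^2=2\pi\hbar^2\beta/m$. The one-body density matrix is $G_{xy}=\langle\psi_x^*\psi_y\rangle$.

We use three known properties of this model. They hold for any real $V_x$, and the labels $1,\dots,4$ denote arbitrary sites, not necessarily distinct.

(i) *Ginibre inequalities* [13]. The correlations $G_{12}$ and $\langle\psi_1^*\psi_2^*\psi_3\psi_4\rangle$ are real and non-negative, and

$$
{\rm Cov}({\rm Re}\,\psi_1^*\psi_3,\ {\rm Re}\,\psi_2^*\psi_4)\ge0 .\tag{3}
$$

Hence each entry of $G$ increases with every $\mu-V_x$ and with $\Lambda$.

(ii) *Gaussian inequality* [14]. Writing $\psi=p+iq$, one has ${\rm Cov}(p_1p_3,q_2q_4)\le0$. By O(2) symmetry this gives

$$
W\equiv G_{13}G_{24}+G_{14}G_{23}-\langle\psi_1^*\psi_2^*\psi_3\psi_4\rangle\ge0,\tag{4}
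$$

since $W=-4\,{\rm Cov}(p_1p_3,q_2q_4)-4\,{\rm Cov}(p_1p_4,q_2q_3)$.

(iii) *Lee-Yang theorem* [15]. If $f_x\ge0$ and $X={\rm Re}\sum_xf_x\psi_x$, then $\langle e^{zX}\rangle=\prod_j(1+z^2/z_j^2)$ with real $z_j$.

## III. Results

Sections III A–III D concern the c-field (2), and Sec. III E concerns the Hamiltonian (1). On the lattice, $\nabla$ denotes the difference along a bond.

### A. Degenerate components

*Condensate.* Let $N_1\ge N_2\ge\dots$ be the eigenvalues of $G$. The condensate mode $\phi\ge0$ is the normalized eigenvector belonging to $N_1$. Its amplitude and occupation are

$$
\alpha=\sum_x\phi_x\psi_x,\qquad N_c=|\alpha|^2,\qquad\langle N_c\rangle=N_1 .
$$

Reference [4] locates $T_c$ by the criterion $N_1/N_2=1.5$. We write $w_x=\phi_x^2$ and $w_{\max}=\max_xw_x$. The spectral decomposition of $G$ gives $N_1w_x\le G_{xx}$.

For any complex $f$,

$$
\Big\langle\Big|\sum_xf_x\psi_x\Big|^2\Big\rangle\le N_1\|f\|_2^2,\qquad
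\Big\langle\Big|\sum_xf_x\psi_x\Big|^4\Big\rangle\le2N_1^2\|f\|_2^4 .\tag{5}
$$

For the second bound, replace $f$ by $|f|$ using (i), and then apply (4).

*Peak phase space density.* We define $D=\lambda^2\max_xG_{xx}/b^2=4\pi J\max_xG_{xx}$. Apply the identity $\langle\psi_x^*\,\partial S/\partial\psi_x^*\rangle=1$ at a site where $G_{xx}$ is largest. The kinetic term is non-negative there, so $\beta gG_{xx}^2/b^2\le1+\beta\mu_+G_{xx}$ with $\mu_+=\max(\mu,0)$. Thus

$$
D\le\lambda^2\Big[\frac{\mu_+}{g}+\frac1{b\sqrt{\beta g}}\Big],\tag{6}
$$

whatever the size of the cloud.

*Superfluid.* Let $G^\mu$ be the density matrix of the infinite uniform gas, defined as the increasing limit of boxes with $V=0$, and let $\chi(\mu)=\sum_yG^\mu_{0y}$. We scan the transition by varying $\mu$ at fixed $T$, and identify the BKT point by the divergence of $\chi$:

$$
\mu_{BKT}=\sup\{\mu:\chi(\mu)<\infty\}.
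$$

In a uniform box, (4) gives $\partial_\mu G_{xy}\le\beta\sum_zG_{xz}G_{zy}$. The largest row sum $\chi_\Lambda$ of $G$ therefore obeys $\partial_\mu\chi_\Lambda\le\beta\chi_\Lambda^2$. Letting $\Lambda\uparrow\mathbb Z^2$ shows that $1/\chi$ is Lipschitz continuous in $\mu$. In particular, $\chi(\mu_{BKT})=\infty$.

### B. Condensation crossover in a weak trap

**Theorem 1.** *Fix $T$, $g$ and $b$, and let $\omega\to0$, $\Lambda\uparrow\mathbb Z^2$ and $\mu\to\mu_*$.*

*(a) If $\mu_*<\mu_{BKT}$, then $N_1$ and $N_2$ both tend to $\chi(\mu_*)$, and $N_c/N_1$ converges in distribution to the exponential law of mean one.*

*(b) If $\mu_*\ge\mu_{BKT}$, then $N_1\to\infty$.*

*In both cases $w_{\max}\to0$.*

*Eigenvalues.* By (i), $G\le G^\mu$ entry by entry, so $N_1\le\chi(\mu)$.

For a lower bound, fix $\eta>0$ and a box $\Lambda_0$. Eventually $\mu-V_x\ge\mu_*-\eta$ on $\Lambda_0$, so there $G$ dominates the density matrix of the uniform box $\Lambda_0$ at chemical potential $\mu_*-\eta$. The expectation of the latter matrix in the normalized indicator function of $\Lambda_0$ tends to $\chi(\mu_*-\eta)$ as $\Lambda_0$ grows. Letting $\eta\to0$ gives $N_1\to\chi(\mu_*)$. This proves (b), and in that case $w_{\max}\le\max_xG_{xx}/N_1\to0$ by (6).

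In case (a), use two disjoint translates of $\Lambda_0$. The matrix element of $G$ between their normalized indicators is bounded by that of $G^{\mu_*+\eta}$. For $\mu_*+\eta<\mu_{BKT}$, this tends to zero as the boxes are separated. The min-max principle then gives $N_2\to\chi(\mu_*)$.

*Spreading of the mode.* In case (a),

$$
N_1\le\sum_{x,y}\phi_xG^\mu_{xy}\phi_y=\chi(\mu)-\frac12\sum_{x,y}G^\mu_{xy}(\phi_x-\phi_y)^2 .
$$

The nearest-neighbor entry of $G^\mu$ stays bounded away from zero, so $\|\nabla\phi\|_2\to0$. Summing $\nabla(\phi^2)$ along a row gives $w_{\max}\le2\|\nabla\phi\|_2\to0$.

*Distribution.* Put $P_1=G_{12}G_{34}$, $P_2=G_{13}G_{24}$ and $P_3=G_{14}G_{23}$. Positivity of the four-point function gives $W\le P_2+P_3$. Inequality (3) reads

$$
\langle\psi_1^*\psi_2^*\psi_3\psi_4\rangle+\langle\psi_1^*\psi_4^*\psi_3\psi_2\rangle\ge2P_2 .
$$

By (4) the second term is at most $P_1+P_2$, so $W\le P_1+P_3$. Exchanging sites 3 and 4 gives $W\le P_1+P_2$. Thus $W$ is bounded by the sum of any two of the $P_i$.

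Call two sites near if their maximum-norm distance is at most $L$. If two different pairings contain only near pairs, all four sites lie within $2L$ of each other. Otherwise two of the pairings each contain a pair that is not near. Since $2N_1^2-\langle N_c^2\rangle=\sum\phi_1\phi_2\phi_3\phi_4W$, these two cases give

$$
0\le2N_1^2-\langle N_c^2\rangle\le2\big(\max_xG_{xx}\big)^2(4L+1)^6w_{\max}+6N_1\sum_{|y|_\infty>L}G^\mu_{0y}.
$$

Taking the weak-trap limit and then $L\to\infty$ shows that $\langle N_c^2\rangle/N_1^2\to2$.

We finish with Newman's argument [16]. Apply (iii) to $X={\rm Re}\,\alpha/\sqrt{N_1}$. The second and fourth cumulants give

$$
\sum_jz_j^{-2}=\frac14,\qquad\sum_jz_j^{-4}=\frac1{32}\Big(2-\frac{\langle N_c^2\rangle}{N_1^2}\Big)\to0 .
$$

Since $y-y^2/2\le\ln(1+y)\le y$ for $y\ge0$, we get $\langle e^{zX}\rangle\to e^{z^2/4}$ for real $z$. By phase invariance $\alpha/\sqrt{N_1}$ tends to a standard complex Gaussian, which proves (a). ∎

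Because $\mu$ may vary along the limit, $N_1/N_2\to1$ uniformly on compact intervals of the normal phase. The criterion for $T_c$ thus cannot be met at any fixed distance above the BKT transition in a large cloud. The model has no axial degree of freedom, so increasing the size alone closes the window found in Ref. [4].

### C. Condensate number fluctuations

**Theorem 2.** *There are pure numbers $w_0>0$ and $C<\infty$ such that the following holds for all values of the parameters in (2). If $w_{\max}\le w_0$, then every interval $I\subset[0,\frac12]$ satisfies*

$$
\mathbb P\big(N_c/N_1\in I\big)\ge|I|\,e^{-C(1+D)} .\tag{7}
$$

*Moreover, let $B$ be any event with $\mathbb P(B)\ge0.99$. Let $B^*$ consist of the fields $e^{i\theta}\psi$ with $\psi\in B$ and $\theta$ real, $\max|\nabla\theta|\le C\sqrt{w_{\max}}$. Then (7) also holds for the joint probability $\mathbb P(N_c/N_1\in I,\ B^*)$.*

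By Theorem 1 the hypothesis holds in every sufficiently weak trap, on either side of the transition and at the transition itself. By (6) the right side of (7) stays positive as the cloud grows.

The proof sweeps a $2\pi$ phase slip across the cloud. A winding number forces the condensate amplitude to pass through zero during the sweep, and in two dimensions the cost of the sweep does not depend on the size. Phase twists of bounded cost are familiar from the Mermin-Wagner theorem [17,18]. A two-parameter phase shift combined with a topological argument was used for Gaussian fields in Ref. [9]. Here there is no Gaussian structure and the shape of $\phi$ is unknown, so we first construct a coordinate along which to sweep. The splitting step in this construction is of a kind used for eigenvalue bounds [19].

**Lemma.** *For each $\delta\in(0,1)$ there is an integer $M(\delta)$ with the following property. Let $w$ be a probability density on the plane, or a probability distribution on $\mathbb Z^2$ with $w_{\max}\le\delta/240$. Then there is a real Lipschitz function $u$ with $|u|\le M$, $\|\nabla u\|_2\le M$ and*

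$$
c(u)\equiv(w\times w)\{(x,y):|u(x)-u(y)|\le1\}\le\delta .\tag{8}
$$

*On the lattice one also has $\max|\nabla u|\le M\sqrt{w_{\max}}$.*

*Proof of the Lemma.* We start from $u=0$ and repeat the following step as long as $c(u)>\delta$. Since $c(u)\le3\max_jw(j\le u<j+1)$, some set $A=\{j\le u<j+1\}$ has weight $\sigma>\delta/3$.

Call a closed, axis-parallel square $Q$ heavy if $w(Q\cap A)>\sigma/20$, and let $\ell_*$ be the infimum of the sides of heavy squares. For a density, $\ell_*>0$. On the lattice $\ell_*\ge1$, because a unit square has weight at most $4w_{\max}<\sigma/20$.

Choose a heavy $Q$ of side $\ell<4\ell_*/3$. The concentric square $Q'$ of side $3\ell$ is covered by 16 squares of side $3\ell/4$, none of them heavy. Hence $w(A\setminus Q')\ge\sigma/5$.

The function $h(x)=[1-{\rm dist}_\infty(x,Q)/\ell]_+$ equals 1 on $Q$, vanishes outside $Q'$, and has $|\nabla h|\le1/\ell$. In the plane $\|\nabla h\|_2^2\le9$. On the lattice $\|\nabla h\|_2^2\le4(3\ell+1)^2/\ell^2\le64$. On the lattice we also have $(2\ell)^2w_{\max}\ge w(Q)>\delta/60$, so $\max|\nabla h|\le16\sqrt{w_{\max}/\delta}$.

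Now replace $u$ by $3u+2h$ or by $3u-2h$. A pair with $|u(x)-u(y)|>1$ keeps this property for both signs. The ordered pairs with one point in $A\cap Q$ and the other in $A\setminus Q'$ have total weight at least $\sigma^2/50$. Each of them is counted in $c(u)$, and each is separated by at least 2 for one of the signs. One sign therefore lowers $c$ by at least $\sigma^2/100>\delta^2/900$.

The process stops after $k\le900/\delta^2$ steps. Each norm of $u$ is then at most $3^k$ times the bound found for the same norm of $h$. Any integer $M\ge16\cdot3^{900/\delta^2}/\sqrt\delta$ will do. ∎

*Proof of Theorem 2.* Take $\delta=10^{-9}$ and $w_0=\delta/240$, and let $u$ and $M$ be given by the Lemma. All constants below are pure numbers.

*a. The sweep.* Let $H(v)=\sin^2(\pi v/2)$ for $0\le v\le1$, with $H=0$ for $v<0$ and $H=1$ for $v>1$. Then $|H'|\le\pi/2$ and $|H''|\le\pi^2/2$. On the rectangle $\mathcal R=[-M,M+1]\times[0,2\pi]$ define

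$$
\theta_x(s,t)=t\,H(s-u_x),\qquad F(s,t)=\sum_x\phi_xe^{i\theta_x(s,t)}\psi_x .\tag{9}
$$

Thus $F$ is the condensate amplitude of the twisted field, and $|\nabla\theta|\le\pi^2|\nabla u|\le\pi^2M\sqrt{w_{\max}}$.

On the sides $t=0$ and $s=-M$ we have $F=\alpha$. On the side $s=M+1$ we have $F=e^{it}\alpha$. On the side $t=2\pi$ we have $F=\alpha+\Delta(s)$, where

$$
\Delta(s)=\sum_x\phi_x\big[e^{2\pi iH(s-u_x)}-1\big]\psi_x
$$

vanishes at both ends. Suppose that a complex number $z$ satisfies

$$
|z|+\max_s|\Delta(s)|<|\alpha| .\tag{10}
$$

Then $F-z$ winds once around the origin along the boundary of $\mathcal R$. So $F$ takes the value $z$ somewhere in $\mathcal R$.

*b. A complete phase slip has little effect.* Only sites with $s-1<u_x<s$ contribute to $\Delta(s)$ and $\Delta'(s)$. Let $\nu(s)$ be their total weight. By (5),

$$
\langle|\Delta|^4\rangle\le32N_1^2\nu^2,\qquad\langle|\Delta'|^4\rangle\le2\pi^8N_1^2\nu^2 .
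$$

By (8), $\int\nu^2ds=\sum_{x,y}w_xw_y[1-|u_x-u_y|]_+\le\delta$. Using $\max|\Delta|^4\le4\int|\Delta|^3|\Delta'|\,ds$ and Hölder's inequality, we find

$$
\big\langle\max_s|\Delta|^4\big\rangle\le64\pi^2\delta N_1^2 .
$$

Hence $\max|\Delta|<0.15\sqrt{N_1}$ with probability at least $199/200$.

Equation (5) also gives $\langle N_c^2\rangle\le2N_1^2$. The Paley-Zygmund inequality then yields $\mathbb P(N_c>\frac34N_1)\ge1/32$. When both events occur, (10) holds on the whole disc $|z|^2\le N_1/2$, because $\sqrt{3/4}-\sqrt{1/2}>0.15$.

*c. The Jacobian.* Let $Y$ be $\partial_sF$ or $\partial_tF$. Both vanish at $s=-M$, so

$$
\max_{\mathcal R}|Y|\le\int|\partial_sY(s,0)|\,ds+\iint_{\mathcal R}|\partial_t\partial_sY|\,ds\,dt .
$$

Each integrand has the form $|\sum_x\phi_xk_x\psi_x|$, with $|k_x|$ bounded by a pure number. By (5) its mean is at most a constant times $\sqrt{N_1}$. Markov's inequality gives a constant $C_1$ such that

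$$
\max_{\mathcal R}|\det DF|\le\max_{\mathcal R}|\partial_sF||\partial_tF|\le C_1N_1\tag{11}
$$

with probability at least $199/200$.

*d. The cost.* For a bond $e=(x,y)$ let $j_e=2J\,{\rm Im}\,\psi_x^*\psi_y$. A twist changes only the hopping term of $S$. Taylor's theorem gives

$$
S[e^{i\theta}\psi]-S[\psi]\le\sum_ej_e\nabla_e\theta+J\sum_e|\psi_x\psi_y|(\nabla_e\theta)^2 .\tag{12}
$$

Throughout $\mathcal R$ the last term is at most $\pi^4J\sum_e|\psi_x\psi_y|(\nabla_eu)^2$, whose mean is at most $\pi^3M^2D/4$.

For the first term, note that $\int e^{-S[e^{i\tau f}\psi]}\prod_x d^2\psi_x$ does not depend on $\tau$ for any real $f$. Two derivatives at $\tau=0$ give

$$
\Big\langle\Big(\sum_ej_e\nabla_ef\Big)^2\Big\rangle=2J\sum_eG_{xy}(\nabla_ef)^2\le\frac D{2\pi}\|\nabla f\|_2^2 .\tag{13}
$$

The first term of (12) vanishes at $s=-M$. Its modulus is therefore at most

$$
2\pi\int_{-M}^{M+1}\Big|\sum_ej_e\nabla_eH'(s-u)\Big|\,ds .
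$$

By (13), the mean of this bound is at most $\pi^3M(2M+1)\sqrt{D/2\pi}$. So there is a constant $C_2$ such that

$$
\max_{\mathcal R}\big(S[e^{i\theta}\psi]-S[\psi]\big)\le C_2(1+D)\tag{14}
$$

with probability at least $199/200$.

*e. Change of variables.* Let $\mathcal G$ be the intersection of $B$, the two events of step b, and the events (11) and (14). Then

$$
\mathbb P(\mathcal G)\ge\frac1{32}-\frac3{200}-\frac1{100}=\frac1{160}.
$$

Let $E=\{z:|z|^2/N_1\in I\}$, which has area $\pi N_1|I|$. For $\psi\in\mathcal G$ the image $F(\mathcal R)$ contains $E$. By (11) and the area formula, the set $F^{-1}(E)\subset\mathcal R$ then has area at least $\pi|I|/C_1$.

For each fixed $(s,t)$, the map $\psi\mapsto e^{i\theta}\psi$ preserves $\prod_xd^2\psi_x$. If $C\ge\pi^2M$, it also sends $B$ into $B^*$. Therefore

$$
\mathbb P(\alpha\in E,\ B^*)\ge\Big\langle\mathbf 1_{\mathcal G}\,\mathbf 1_{\{F(s,t)\in E\}}\,e^{-S[e^{i\theta}\psi]+S[\psi]}\Big\rangle .
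$$

Averaging over $(s,t)\in\mathcal R$ and using (14) gives

$$
\mathbb P(\alpha\in E,\ B^*)\ge\frac{\pi|I|}{160\,C_1|\mathcal R|}\,e^{-C_2(1+D)} .
$$

Choosing $C$ large enough proves the theorem. ∎

Taking $I=[0,\frac12]$ in (7) shows that ${\rm Var}(N_c)/N_1^2\ge\frac18e^{-C(1+D)}$. At fixed $T>0$ the distribution therefore never narrows to that of a coherent state, although $N_1\to\infty$ in the superfluid.

The linear dependence of the exponent on $D$ cannot be improved. To see this, fix a wide trap with a nonzero ground state and let $T\to0$, so that $D\propto1/T$. The energy minimizer is unique up to a global phase. Laplace's method then makes $\mathbb P(N_c\le N_1/2)$ exponentially small in $D$.

### D. Role of vortices

Theorem 2 limits how much of the weight near $N_c=0$ can be due to vortices. For any event $\mathcal V$ and $0<\epsilon\le\frac12$,

$$
\mathbb P(\mathcal V\,|\,N_c\le\epsilon N_1)\le\epsilon^{-1}e^{C(1+D)}\,\mathbb P(\mathcal V).\tag{15}
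$$

Let $\mathcal V$ be the presence of a free vortex in the superfluid core. BKT theory predicts, and we do not prove, that $\mathbb P(\mathcal V)\to0$ with increasing size below $T_{BKT}$. Given this, (15) shows that free vortices account for a vanishing fraction of the dips of $N_c$ below any fixed fraction of its mean.

The second part of Theorem 2 needs no such input. A twist leaves every $|\psi_x|$ unchanged. If $|\nabla\theta|\le\gamma$, it also preserves the winding number of every closed path whose bond phase differences are all less than $\pi-\gamma$ in modulus. Here $\gamma=C\sqrt{w_{\max}}\to0$. The floor (7) is thus already supplied by fields with the same density, and the same circulation around all such paths, as typical fields.

### E. Quantum gas

The twist can also be applied to the Hamiltonian (1), without a lattice or a classical approximation. Let $\rho$ be a canonical or grand canonical Gibbs state with finite mean energy and atom number. Let $n(\mathbf r)$ be its areal density and $D=\lambda^2\sup n$. Define $N_j$ and $\phi$ from its one-body density matrix $G$, and let $\hat N_c$ count the atoms in $\phi$. Let $w(\mathbf r)$ be $|\phi|^2$ integrated over the axial coordinate.

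**Theorem 3.** *(a) Let $\theta(\mathbf r)$ be real and Lipschitz, with $\int we^{i\theta}d^2r=0$. Then for every $K>N_2$,*

$$
\mathbb P(\hat N_c<K)\ge\exp\Big[-\frac{\Sigma_\theta+\ln2}{1-N_2/K}\Big],\qquad\Sigma_\theta=\frac{\lambda^2}{4\pi}\int n|\nabla\theta|^2d^2r .\tag{16}
$$

*(b) For each integer $k\ge1$ there is a pure number $C_k$ such that*

$$
\mathbb P\Big(\hat N_c<2\,\frac{N_1+\dots+N_k}{k}\Big)\ge\frac14e^{-C_kD}.\tag{17}
$$

*Proof.* We use the relative entropy of a twisted state, as in Ref. [18]. Let $\hat U=\exp[i\sum_j\theta(\mathbf r_j)]$ and $\rho'=\hat U\rho\hat U^\dagger$. The two states have equal entropy and atom number, and $\rho$ carries no current because $\hat H$ is real. Their relative entropy $S_{\rm rel}(\rho'\|\rho)$ is therefore $\beta$ times the added kinetic energy, which is $\Sigma_\theta$.

Relative entropy does not increase under measurement [20]. If an outcome has probabilities $P'$ in $\rho'$ and $P$ in $\rho$, it follows that

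$$
S_{\rm rel}(\rho'\|\rho)\ge P'\ln(1/P)-\ln2 .\tag{18}
$$

For (a), the mean of $\hat N_c$ in $\rho'$ is the occupation of $e^{-i\theta}\phi$ in $\rho$. This mode is orthogonal to $\phi$, so its occupation is at most $N_2$. Markov's inequality gives $P'\ge1-N_2/K$ for the outcome $\hat N_c<K$, and (18) gives (16).

For (b), take $u$ from the Lemma with $\delta=1/2k^2$, and define $L$ by $e^{-L^2}=\delta$. Let $\rho'$ be the average of the twisted states with $\theta=\zeta Lu$, where $\zeta$ is a standard Gaussian variable. By convexity, $S_{\rm rel}(\rho'\|\rho)\le L^2M^2D/4\pi$. The mean of $\hat N_c$ in $\rho'$ is ${\rm Tr}\,G\Gamma$, where

$$
\Gamma(\mathbf x,\mathbf x')=\phi(\mathbf x)\phi^*(\mathbf x')\,e^{-L^2[u(\mathbf r)-u(\mathbf r')]^2/2}
$$

is a positive operator of unit trace. By (8), ${\rm Tr}\,\Gamma^2\le\delta+e^{-L^2}=1/k^2$. The diagonal elements of $\Gamma$ in the eigenbasis of $G$ are thus at most $1/k$ and sum to one, so ${\rm Tr}\,G\Gamma\le(N_1+\dots+N_k)/k$. Markov's inequality gives $P'\ge\frac12$, and (18) gives (17) with $C_k=L^2M^2/2\pi$. ∎

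Theorem 3 is informative when $N_1$ dominates the spectrum. If correlations decay as $r^{-\eta}$, one expects $N_j/N_1\sim j^{-1+\eta/2}$ independently of size. The threshold in (17) is then an arbitrarily small fraction of $N_1$ for large $k$.

The constants $C$, $1/w_0$ and $C_k$ produced by our proofs are enormous, but (16) gives a realistic exponent. As an estimate, take Thomas-Fermi profiles $n\propto w\propto1-r^2/R^2$ and the twist $\theta=k_0x$. The overlap $\int we^{i\theta}d^2r$ is proportional to the Bessel function $J_2(k_0R)$, and it first vanishes at $k_0R=5.136$. This gives

$$
\Sigma_\theta=\tfrac18(k_0R)^2D\approx3.3\,D .
$$

A central vortex costs about $\frac12D\ln(0.89R/\xi)$, where $\xi$ is the healing length [21]. For the parameters of Fig. 1 of Ref. [4] we estimate $R/\xi\approx20$. The vortex is then much cheaper than this twist, consistent with the vortex-induced dips reported there. The two energies cross at $R/\xi\approx800$. This comparison neither optimizes the twist nor includes the entropy of the vortex position.

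## IV. Conclusions

We have obtained two rigorous results on the condensate of a large trapped 2D classical field. On the normal side of the BKT transition, the two largest occupations become equal and the condensate number becomes exponentially distributed. The condensation seen there in simulations is thus a finite-size effect. At every temperature, the distribution of $N_c/\langle N_c\rangle$ has a floor $e^{-C(1+D)}$ that reaches down to zero and is independent of the size of the cloud. The floor comes from smooth phase twists, so suppressing free vortices makes an empty condensate rare but does not make its probability vanish. For the quantum gas we have proved size-independent bounds whose resolution is set by the one-body spectrum.

We have not obtained a matching upper bound that is uniform in size, or the optimal constant in the exponent. Nor have we shown that $N_1/N_2$ reaches 1.5 on the superfluid side. The estimates above suggest that present clouds lose their condensate mainly through vortices, and that twists take over in much larger ones. Measuring the lower tail of the order parameter distribution [3] at several cloud sizes and fixed phase space density could separate the two contributions.
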